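\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ou}{\overline u}
\newcommand{\ow}{\overline w}
\newcommand{\uv}{\underline v}

\begin{document}

\title[Linear determinacy with a long-range resident]{Linear determinacy in Lotka-Volterra competition with long-range dispersal of the resident}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the speed at which a diffusing species invades a competitor that disperses according to an arbitrary symmetric L\'evy process. The known criteria for this speed to be linearly determined require exponential moments of the competitor's jumps. We find the exact condition: linear determinacy holds for some choice of the competition coefficients if and only if the rate of jumps longer than $x$ is $O(x^{-2})$. In particular, it always fails for fractional diffusion. For inverse-square tails, the sharp obstruction is Hardy's constant $1/4$. When the jumps are rare, we show, uniformly in their law, that the excess speed is given by the ground state energy of an explicit Schr\"odinger operator on the half-line.
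\end{abstract}

\maketitle

\noindent{\bf Key-Words:} Competition systems, Linear determinacy, Fat-tailed dispersal, Hardy inequality\\
\noindent{\bf AMS Class. No:} 35K57, 35C07, 35R11, 92D25

\section{Introduction}

This paper concerns the Lotka-Volterra competition system
\begin{equation}\label{e:main}
	u_t = u_{xx} + u(1-u-av), \qquad v_t = \cL v + rv(1-v-bu), \qquad t>0,\ x\in\R,
\end{equation}
with $a\in(0,1)$ and $b,r>0$, in which the invader $u$ diffuses and the resident $v$ disperses according to
\[
	\cL f(x) = d f''(x) + \frac12\int \big(f(x+y)+f(x-y)-2f(x)\big)\,\nu(dy).
\]
Here $d\geq 0$, and $\nu$ is an even measure on $\R\setminus\{0\}$ such that $\|\nu\| := \int \min\{1,y^2\}\,\nu(dy)<\infty$. This covers convolution operators $J*f-f$ and fractional Laplacians. We ask how the long jumps of the resident affect the speed $c_*$ of the invader.

Linearizing~\eqref{e:main} at the resident state $(0,1)$ predicts the speed
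\[
	c_0 = 2\lambda, \qquad\text{where } \lambda = \sqrt{1-a},
\]
which does not involve $\cL$. The speed is called \emph{linearly determined} if $c_*=c_0$. Deciding when this happens is a much studied case of the ``linear conjecture'' of spatial ecology~\cite{BMD,Hosono}. For the classical system, where $\nu=0$ and $d>0$, Lewis, Li, and Weinberger~\cite{LLW} proved that $c_*=c_0$ if
\begin{equation}\label{e:LLW}
	d\leq 2 \qquad\text{and}\qquad r(ab-1)\leq (2-d)(1-a).
\end{equation}
Monotone traveling waves exist for all speeds greater than or equal to a minimal one~\cite{KanOn,LWL}. Wu, Xiao, and Zhou~\cite{WXZ} (see also~\cite[Section~1.2]{MXZ}) showed that there is $b_0=b_0(a,d,r)\in(0,\infty)$ such that the minimal speed is $c_0$ exactly when $b\leq b_0$.

Criteria in the spirit of~\eqref{e:LLW} are also known for nonlocal dispersal~\cite{BSS,KRS,LLW,WLL}. They rest on exponential supersolutions, and so they need exponential moments of the kernels of \emph{both} species. For the invader this is unavoidable, since fat tails produce acceleration~\cite{CabreRoquejoffre,Garnier,KLD}. For the resident there is no such obstruction: $c_0\leq c_*\leq 2$ whatever $\cL$ is. This leaves the question of which resident kernels are compatible with linear determinacy. To our knowledge, nothing was known in either direction for kernels without exponential moments. We answer the question here.

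\subsection*{Setup and main results}

In terms of $w=1-v$, the system is cooperative:
\begin{equation}\label{e:coop}
	u_t = u_{xx} + u(\lambda^2-u+aw), \qquad w_t = \cL w + r(1-w)(bu-w).
\end{equation}
The state left behind by the invasion is
\[
	u_* = \frac{1-a}{1-a\min\{b,1\}}, \qquad w_* = \min\{b,1\}\,u_*.
\]
We take initial data that are continuous and compactly supported, with
\begin{equation}\label{e:data}
	0\leq u_0<u_*, \qquad 0\leq w_0<w_*, \qquad\text{and}\qquad u_0\not\equiv0.
\end{equation}
There is then a number $c_*\in[c_0,2]$, independent of the data, such that, as $t\to\infty$,
\begin{equation}\label{e:speed}
	\sup_{|x|\leq ct}|(u,w)-(u_*,w_*)|\to0 \ \text{ if } 0<c<c_*, \qquad \sup_{|x|\geq ct}u\to0 \ \text{ if } c>c_*
\end{equation}
(see Lemma~\ref{l:speed}). The jumps enter our results through
\[
	T(x) = \nu\big((x,\infty)\big) \qquad\text{and}\qquad P(x) = \frac{aw_*}{r}\,T(x), \qquad x>0.
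\]
The first theorem identifies the residents that allow linear determinacy.

\begin{theorem}\label{t:dichotomy}
Let $d\geq0$ and $b,r>0$.
\begin{enumerate}[(i)]
	\item We have $c_*>c_0$ whenever
	\begin{equation}\label{e:obstruction}
		\liminf_{x\to\infty}x^2P(x)>\frac14 \qquad\text{or}\qquad \limsup_{x\to\infty}x^2P(x)>\frac{\pi^2}{4}.
	\end{equation}
	In particular, if $\limsup_{x\to\infty}x^2T(x)=\infty$, then $c_*>c_0$ for every $a\in(0,1)$.
	\item If $\limsup_{x\to\infty}x^2T(x)<\infty$, then $c_*=c_0$ for all sufficiently small $a>0$.
\end{enumerate}
\end{theorem}

Thus the linear prediction is wrong for all values of the parameters if $\cL$ is a fractional Laplacian, or if $\nu$ has a density of order $|y|^{-p}$ at infinity with $p<3$. On the other hand, it can be correct for kernels of infinite variance.

The second theorem computes the speed when jumps are added to a classical system that is linearly determined. For $Q\geq0$ on $(0,\infty)$, let
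\[
	\cE(Q) = \sup\Big\{\int_0^\infty\big(Q\psi^2-|\psi'|^2\big)dx \ :\ \psi\in C_c^\infty(0,\infty),\ \int_0^\infty\psi^2dx=1\Big\}\geq0.
\]
In other words, $-\cE(Q)$ is the bottom of the Dirichlet spectrum of $-\partial_x^2-Q$ on the half-line.

\begin{theorem}\label{t:rare}
Let $d>0$ and $b<b_0(a,d,r)$. For every $\eta_0\in(0,1)$, there is $\e_0>0$, depending only on $\eta_0$, $a$, $b$, $d$, and $r$, such that, for every $\nu$ with $\|\nu\|\leq\e_0$,
\begin{equation}\label{e:sandwich}
	\cE\big((1-\eta_0)P\big)\ \leq\ \frac{c_*^2-c_0^2}{4}\ \leq\ \cE\big((1+\eta_0)P\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{c:rare}
Let $d>0$ and $b<b_0(a,d,r)$.
\begin{enumerate}[(i)]
	\item Fix $A<1/4$. If $\|\nu\|$ is sufficiently small and $P(x)\leq Ax^{-2}$ for all $x>0$, then $c_*=c_0$.
	\item Let $\nu=\e\nu_0$, where $\nu_0((x,\infty))\sim\kappa x^{-\sigma}$ as $x\to\infty$, with $\kappa>0$ and $\sigma\in(0,2)$. Then $\cE(x^{-\sigma})\in(0,\infty)$ and
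	\[
		c_*-c_0\ \sim\ \frac{\cE(x^{-\sigma})}{\sqrt{1-a}}\Big(\frac{aw_*\kappa\,\e}{r}\Big)^{\frac{2}{2-\sigma}} \qquad\text{as }\e\to0.
	\]
	\item Let $J$ be an even probability density, let $\bar J(x)=\int_x^\infty J$, and let $\nu(dy)=\e\ell^{-1}J(y/\ell)\,dy$. If $\ell\to\infty$ with $g=aw_*\e\ell^2/r$ fixed, then $\ell^2(c_*-c_0)\to\cE(g\bar J)/\sqrt{1-a}$.
\end{enumerate}
\end{corollary}

We make three remarks. First, the constant $1/4$ in~\eqref{e:obstruction} is optimal. The potential $P(x)=A(x+\ell)^{-2}$ comes from a measure of total mass $O(\ell^{-2})$. Hence, under the assumptions of the corollary, $c_*=c_0$ if $A<1/4$ and $\ell$ is large, while $c_*>c_0$ for all $\ell$ if $A>1/4$.

Second, \eqref{e:sandwich} has no additive error and places no restriction on the shape of $\nu$. This is why it detects the exact equality $c_*=c_0$ as well as arbitrarily small excess speeds. In some cases the energy is explicit. For $\cL=d\partial_x^2-\e(-\partial_x^2)^{1/2}$, we have $T(x)=\e/(\pi x)$. The hydrogen ground state $xe^{-x/2}$ gives $\cE(1/x)=1/4$, so that
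\[
	c_*-c_0\ \sim\ \frac{a^2w_*^2}{4\pi^2r^2\sqrt{1-a}}\,\e^2.
\]

Finally, we note the limits of the results. The invader is always assumed to diffuse, and neither the value $A=1/4$ in the example above nor the value $b=b_0$ in Theorem~\ref{t:rare} is treated.

\subsection*{Related works}

For the classical system, condition~\eqref{e:LLW} was improved in~\cite{AlhasanatOu,Huang}, and examples with $c_*>c_0$ were given by Huang and Han~\cite{HuangHan}. The closest of these works to the present one is that of Holzer and Scheel~\cite{HolzerScheel}, where the speed becomes nonlinear as $d\to\infty$ because the resident is depleted far ahead of the front. In that setting the depletion decays exponentially, and an extreme value of a parameter is needed.

Slowly decaying perturbations of the growth rate ahead of a front also occur in scalar equations: see Penington~\cite{Penington} and Bouin, Henderson, and Ryzhik~\cite{BHR} for nonlocal competition, and Bouin and Henderson~\cite{BH} for a logarithmic nonlinearity. As in~\cite{BH,BHR}, we remove the exponential factor from the solution and use a bound on the front to replace the nonlinear term by a potential, for which inverse-square decay is critical. In those papers the potential is repulsive, and it changes the front position by $o(t)$. Here it is attractive, and its bound states change the speed. Compactly supported subsolutions cut from oscillating solutions go back to Aronson and Weinberger~\cite{AW}. The results of Sturm and Kneser that we use, and the asymptotic integration of linear equations, can be found in~\cite[Chapters~X and~XI]{Hartman}.

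\subsection*{Organization and notation}

Section~\ref{s:lower} gives a general lower bound on $c_*$ and deduces Theorem~\ref{t:dichotomy}.(i). Section~\ref{s:weak} proves Theorem~\ref{t:dichotomy}.(ii), and Section~\ref{s:rare} proves Theorem~\ref{t:rare} and its corollary. Two technical lemmas, which do not depend on the other sections, are proved in Section~\ref{s:technical}.

Solutions are mild solutions in the space of bounded uniformly continuous functions. Under~\eqref{e:data}, they stay in $[0,u_*]\times[0,w_*]$. We compose the reaction terms in~\eqref{e:coop} with the projection onto a large rectangle $[0,N]\times[0,1]$, so that they are globally Lipschitz and cooperative. The comparison principle then follows from Duhamel's formula and Gr\"onwall's lemma. All our barriers are bounded. Their $w$-components are $C^2$, and their $u$-components are Lipschitz and satisfy the required inequalities in the sense of distributions.

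The letter $C$ stands for positive constants whose value may vary. The letter $\psi$ always denotes a function in $C_c^\infty(0,\infty)$, and integrals involving $\psi$ are over $(0,\infty)$. For $Q\geq0$ and $s>0$, we have
\begin{equation}\label{e:hardy}
	\int\frac{\psi^2}{4x^2}\leq\int|\psi'|^2, \qquad \int Q\psi^2\leq\Big(\int_0^\infty xQ\,dx\Big)\int|\psi'|^2,
\end{equation}
and
\begin{equation}\label{e:scaling}
	\int Q(x/s)\psi^2\leq s^2\int|\psi'|^2+\cE(Q)\int\psi^2, \qquad \cE\big(s^{-2}Q(\cdot/s)\big)=s^{-2}\cE(Q).
\end{equation}
These follow from Hardy's inequality, the bound $\psi(x)^2\leq x\int|\psi'|^2$, and a change of variables. We also use \emph{Sturm's criterion}: if $Q$ is bounded, of either sign, then the solution of $\phi''+Q\phi=0$ with $\phi(0)=0$ and $\phi'(0)=1$ is positive on $(0,\infty)$ if and only if $\int Q\psi^2\leq\int|\psi'|^2$ for all $\psi$.

\section{A lower bound on the speed - Proof of Theorem~\ref{t:dichotomy}.(i)}\label{s:lower}

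We start with the heuristics. At a large distance $x$ ahead of the front, residents leave for the invaded region at rate $T(x)$, and they are replaced only at rate $(1-w_*)T(x)$. The deficit relaxes at rate $r$, so we expect $w\approx w_*T/r$; that is, $aw\approx P$. A profile $u=e^{-cx/2}\phi(x)$ that moves with speed $c$ should then satisfy
\[
	\phi''+P\phi=\Big(\frac{c^2}{4}-\lambda^2\Big)\phi,
\]
with saturation at the front acting as a Dirichlet condition. This suggests that $c_*^2/4-\lambda^2\approx\cE(P)$. One half of this holds without any smallness assumption.

\begin{proposition}\label{p:lower}
For every $\eta\in(0,1)$, there is $M\geq1$ such that
\[
	\frac{c_*^2-c_0^2}{4}\geq\cE\big((1-\eta)P(\cdot+M)\big).
\]
Given $\eta$, $a$, $b$, $d$, and $r$, the same $M$ can be used for all $\nu$ with $\|\nu\|$ sufficiently small.
\end{proposition}

We first deduce the failure of linear determinacy from this.

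\begin{proof}[Proof of Theorem~\ref{t:dichotomy}.(i)]
Choose $\eta$ so small that $(1-\eta)P$ still satisfies~\eqref{e:obstruction}. Then so does the bounded nonincreasing function $Q=(1-\eta)P(\cdot+M)$, and it suffices to show that $\cE(Q)>0$.

In the first case, $Q\geq Ax^{-2}$ near infinity for some $A>1/4$. By comparison with $\sqrt x\sin(\sqrt{A-1/4}\,\log x)$, every solution of $\phi''+Q\phi=0$ has arbitrarily large zeros. Sturm's criterion gives $\cE(Q)>0$.

In the second case, pick $x_0$ with $x_0^2Q(x_0)>\pi^2/4$. Let $f$ equal $\sin(\pi x/(2x_0))$ on $[0,x_0]$ and then decrease linearly to zero over a length $R$. Since $Q\geq Q(x_0)$ on $(0,x_0)$,
\[
	\int_0^\infty\big(Qf^2-|f'|^2\big)dx\geq\frac{x_0}{2}\Big(Q(x_0)-\frac{\pi^2}{4x_0^2}\Big)-\frac1R.
\]
This is positive for large $R$, and so $\cE(Q)>0$ by density.
\end{proof}

\subsection{The depletion of the resident ahead of the front}

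We need to know that a long plateau of $u$, however low, brings the solution close to $(u_*,w_*)$ in bounded time. The following lemma is proved in Section~\ref{s:technical}.

\begin{lemma}\label{l:local}
Let $\delta\in(0,\lambda^2)$, $\eta\in(0,1)$, and $\tau_2>0$. There are $\tau_1,R_1>0$ such that, if $u(t_0,\cdot)\geq\delta$ on $[x_0-R_1,x_0+R_1]$, then
\[
	(u,w)(t,x_0)\geq(1-\eta)(u_*,w_*) \qquad\text{for all } t\in[t_0+\tau_1,t_0+\tau_1+\tau_2].
\]
The same $\tau_1$ and $R_1$ can be used for all $\nu$ with $\|\nu\|$ sufficiently small.
\end{lemma}

From it, we obtain the potential $P$ with the correct constant.

\begin{lemma}\label{l:response}
Let $\delta\in(0,\lambda^2)$ and $\eta\in(0,1)$. There are $\tau,M_0\geq1$ such that, if $R\geq M_0$ and $u(t_0,\cdot)\geq\delta$ on $[-R,R]$, then
\[
	a\,w(t_0+\tau,x)\geq(1-\eta)\big(P(|x|-R+M_0)-P(2R-M_0)\big) \qquad\text{for all }|x|\geq R.
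\]
The same $\tau$ and $M_0$ can be used for all $\nu$ with $\|\nu\|$ sufficiently small.
\end{lemma}

\begin{proof}
Let $\eta'=\eta/4$. Choose $\rho\geq1$ such that $m:=2T(\rho)\leq\eta'r$, taking $\rho=1$ when $\|\nu\|\leq\eta'r$. Choose $\tau_2\geq1$ such that $e^{-r\tau_2}\leq\eta'$. Let $X$ be the L\'evy process, started at $0$, whose generator is $\cL$ with the jumps longer than $\rho$ removed. It is centered, and $X_s$ has variance $s(2d+\int_{|y|\leq\rho}y^2\nu(dy))$. Hence there is $R_2$ such that $\mathbb P(|X_s|>R_2)\leq\eta'$ for all $s\leq\tau_2$.

Take $\tau_1$ and $R_1$ from Lemma~\ref{l:local}, applied with $\eta'$. Set $\tau=\tau_1+\tau_2$, $M_0=R_1+R_2+\rho$, and $t=t_0+\tau$. Since $r(1-w)(bu-w)\geq-rw$, Duhamel's formula gives
\[
	w(t,x)\geq\int_0^{\tau_2}e^{-(r+m)s}\,\mathbb E\int_{|y|>\rho}w(t-s,x+X_s-y)\,\nu(dy)\,ds.
\]
By symmetry, we may assume that $x=R+\xi$ with $\xi\geq0$. If $|X_s|\leq R_2$ and $\xi+M_0<y\leq\xi+2R-M_0$, then $y>\rho$ and $|x+X_s-y|\leq R-R_1$. At such points, the integrand is at least $(1-\eta')w_*$ by Lemma~\ref{l:local}. Therefore
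\[
	w(t,x)\geq\frac{(1-\eta')^3}{1+\eta'}\,\frac{w_*}{r}\,\big(T(\xi+M_0)-T(\xi+2R-M_0)\big).
\]
The first fraction is at least $1-\eta$ and $T$ is nonincreasing, so the claim follows.
\end{proof}

\subsection{A subsolution and the proof of Proposition~\ref{p:lower}}

The shift $M_0$ depends on the height $\delta$ of the plateau. To avoid a circular argument, we build a subsolution whose height is fixed before $M$ and $c$ are chosen.

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Set
\[
	\gamma=\frac{\lambda^2}{6}, \qquad \beta=\frac{\eta\gamma^2}{2}, \qquad \delta=\frac{\beta\gamma}{20}, \qquad q(x)=\beta e^{-\gamma x},
\]
so that $\beta<\lambda^2$ and $\int_0^\infty xq\,dx=\eta/2$. Let $\tau$ and $M_0$ be given by Lemma~\ref{l:response} for $\delta$ and $\eta/4$. Fix $M\geq M_0+3\tau$ with $P(M)\leq1$; when $\|\nu\|$ is small, $M=M_0+3\tau$ will do. Let $Q=(1-\eta/2)P(\cdot+M)$.

Suppose that the proposition fails. Since $c_0\leq c_*\leq2$, there is then $c\in(c_*,3)$ such that $\mu=\sqrt{c^2/4-\lambda^2}$ satisfies $0<\mu^2<\cE((1-\eta)P(\cdot+M))$.

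\smallskip
{\bf The profile.} Since $1-\eta/2\geq(1-\eta)(1+\eta/2)$, there is $\psi$ with
\[
	\int Q\psi^2>\Big(1+\frac\eta2\Big)\int|\psi'|^2+\mu^2\int\psi^2\geq\int|\psi'|^2+\int(q+\mu^2)\psi^2,
\]
where the second inequality is~\eqref{e:hardy}. By Sturm's criterion, the solution of
\[
	\phi''+(Q-q-\mu^2)\phi=0, \qquad \phi(0)=0,\quad\phi'(0)=1,
\]
has a first positive zero $L$. As $Q\leq1$, Sturm comparison gives $L\geq\pi$ and $\phi(1)\geq\sin1$. On $[0,L]$ we have $Q\phi\geq0$, whence
\[
	\phi(x)\leq\frac{\sinh\mu x}{\mu}+\int_0^x\frac{\sinh\mu(x-y)}{\mu}\,q(y)\phi(y)\,dy.
\]
Using $\sinh(\mu x)/\mu\leq xe^{\mu x}$ and applying Gr\"onwall's lemma to $\phi(x)/(xe^{\mu x})$, we find $\phi(x)\leq e^{\eta/2}xe^{\mu x}\leq2xe^{\mu x}$.

Let $\Phi=\frac12\beta\gamma e^{-cx/2}\phi$ on $[0,L]$. Since $c/2-\mu\geq\lambda^2/c\geq2\gamma$, we have
\[
	\Phi(x)\leq\beta\gamma xe^{-2\gamma x}\leq q(x) \qquad\text{and}\qquad \Phi(1)\geq\tfrac12\beta\gamma e^{-3/2}\sin1\geq\delta.
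\]
Let $x_1\in(0,L)$ be a maximum point of $\Phi$. Redefine $\Phi$ to equal $\Phi(x_1)\in[\delta,\beta]$ on $(-\infty,x_1]$ and $0$ on $[L,\infty)$. The new function is $C^1$ at $x_1$ and has a convex corner at $L$. Because $\Phi\leq q$ on $[x_1,L]$ and $\beta<\lambda^2$,
\begin{equation}\label{e:Phi}
	\Phi''+c\Phi'+\Phi\big(\lambda^2-\Phi+Q\1_{[0,L]}\big)\geq0 \qquad\text{on }\R.
\end{equation}

\smallskip
{\bf The comparison.} Choose $R\geq M_0$ such that $P(2R-M_0)\leq\frac\eta4P(L+M)$. This is possible even if $P(L+M)=0$, since $P$ decreases to zero. Let
\[
	\underline u(t,x)=\Phi(|x|-R-ct).
\]
By~\eqref{e:speed}, $u\to u_*>\beta$ locally uniformly. After shifting the origin of time, we may thus assume that $u\geq\underline u$ for $t\in[0,\tau]$.

Assume that $u\geq\underline u$ for $t\in[0,n\tau]$, with $n\geq1$, and let $t\in[n\tau,(n+1)\tau]$. Then $u(t-\tau,x)\geq\delta$ for $|x|\leq R+c(t-\tau)$. If $|x|=R+ct+y$ with $y\in[0,L]$, Lemma~\ref{l:response} yields
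\[
	a\,w(t,x)\geq\Big(1-\frac\eta4\Big)\big(P(y+c\tau+M_0)-P(2R-M_0)\big)\geq\Big(1-\frac\eta4\Big)^2P(y+M)\geq Q(y).
\]
By~\eqref{e:Phi}, $\underline u$ is a subsolution, on this time interval, of the first equation in~\eqref{e:coop} with $w$ regarded as given. Hence $u\geq\underline u$ up to time $(n+1)\tau$.

By induction, $u(t,ct)\geq\delta$ for all $t\geq0$. Since $c>c_*$, this contradicts~\eqref{e:speed}.
\end{proof}

\section{The case $T(x)=O(x^{-2})$: Theorem~\ref{t:dichotomy}.(ii)}\label{s:weak}

Both of our upper bounds come from a pair $(\ou,\uv)$, with $\ou>0$ and $0\leq\uv\leq1$, such that
\begin{align}
	\ou''+c\ou'+\ou\big(\lambda^2-\ou+a(1-\uv)\big)&\leq0, \label{e:super_u}\\
	\cR:=\cL\uv+c\uv'+r\uv(1-\uv-b\ou)&\geq0. \label{e:super_v}
\end{align}
Then $(\ou,1-\uv)(x-ct)$ is a supersolution of~\eqref{e:coop}. Suppose, in addition, that
\begin{equation}\label{e:limits}
	\liminf_{x\to-\infty}\,(\ou,1-\uv)\geq(u_*,w_*) \qquad\text{and}\qquad \ou(+\infty)=0.
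\end{equation}
Then a translate of the supersolution lies above the data~\eqref{e:data}, and so $c_*\leq c$.

In this section, we choose $\uv$ independently of $a$, with $1-\uv=O(x^{-2})$. For small $a$, the potential $a(1-\uv)$ then lies below $1/(4x^2)$.

\begin{proof}[Proof of Theorem~\ref{t:dichotomy}.(ii)]
Assume that $a\leq3/4$, so that $\lambda\geq1/2$, and take $c=c_0\geq1$. Fix a smooth nonincreasing function $\omega$ with $\omega=2$ on $(-\infty,0]$ and $\omega(y)=y^{-2}$ on $[1,\infty)$. For $\ell\geq2$ to be chosen, let
\[
	g(x)=\omega(x/\ell), \qquad \uv=\max\{1-g,0\}^3, \qquad
	\ou(x)=\begin{cases}1,&x\leq1,\\ \sqrt x\,e^{-\lambda(x-1)},&x\geq1.\end{cases}
\]
Clearly~\eqref{e:limits} holds. In this proof, $C$ depends only on $d$ and $\nu$.

We first check~\eqref{e:super_v}. For $x\leq\ell$, the $C^2$ function $\uv$ is at its minimum value $0$, so $\cR\geq0$. Let $x>\ell$. On $[x/2,3x/2]$, we have $|g''|\leq Cg(x)/x^2$. The assumption on $T$ gives $\int_{|y|\leq x/2}y^2\nu(dy)\leq C\log x$ and $T(x/2)\leq Cx^{-2}=Cg(x)/\ell^2$. Splitting the jumps at $|y|=x/2$, we obtain
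\[
	\cL g(x)\leq C\Big(\frac{\log x}{x^2}+\frac1{\ell^2}\Big)g(x)\leq C\,\frac{\log\ell}{\ell^2}\,g(x).
\]
The map $s\mapsto\max\{1-s,0\}^3$ is convex, so $\cL\uv\geq-3(1-g)^2\cL g$ at $x$. Moreover, $1-\uv\geq g$ and, if $\ell$ is large, $b\ou\leq b\sqrt xe^{-(x-1)/2}\leq g/2$. Since $g'=-2g/x$, it follows that
\[
	\cR\geq(1-g)^2g\,\Big(\frac6x-C\,\frac{\log\ell}{\ell^2}+\frac r2(1-g)\Big).
\]
If $x\leq2\ell$, then $6/x\geq3/\ell$. If $x\geq2\ell$, then $1-g\geq3/4$. Hence we can fix $\ell$, independently of $a$, so that $\cR\geq0$ on $\R$.

We now check~\eqref{e:super_u}. It holds for $x<1$ because $\lambda^2-1+a=0$. The corner of $\ou$ at $x=1$ is concave because $\lambda\geq1/2$. For $x>1$,
\[
	\ou''+2\lambda\ou'+\lambda^2\ou=-\frac{\ou}{4x^2} \qquad\text{and}\qquad 1-\uv\leq\frac{3\ell^2}{x^2}.
\]
Thus~\eqref{e:super_u} holds, and $c_*=c_0$, as soon as $a\leq1/(12\ell^2)$.
\end{proof}

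\section{The case of rare jumps: Theorem~\ref{t:rare}}\label{s:rare}

In this section $a$, $b$, $d$, and $r$ are fixed, $\e=\|\nu\|$, and $C$ does not depend on $\nu$. By the definition of $\|\nu\|$,
\begin{equation}\label{e:P_small}
	P(x)\leq C\e\max\{1,x^{-2}\}.
\end{equation}
Heuristically, a bound state of such a shallow potential extends over a length of order at least $\e^{-1/2}$. On that scale, the front is a wall and bounded shifts are invisible. This is why the details of the nonlinearity do not appear in~\eqref{e:sandwich}.

\subsection{The lower bound in~\eqref{e:sandwich}}

Choose $\eta$ with $(1-\eta)(1+\eta)^{-3}\geq1-\eta_0$. Take $M$ from Proposition~\ref{p:lower}, independent of $\nu$, and let $\mu_*^2=(c_*^2-c_0^2)/4$. For $x\geq M/\eta$, we have $P(x+M)\geq P((1+\eta)x)$. For $x\leq M/\eta$ and $\e$ small, \eqref{e:P_small} gives $P((1+\eta)x)\leq\eta/(4x^2)$. Hence, by Proposition~\ref{p:lower} and Hardy's inequality,
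\[
	(1-\eta)\int P\big((1+\eta)x\big)\psi^2\leq(1+\eta)\int|\psi'|^2+\mu_*^2\int\psi^2 \qquad\text{for all }\psi.
\]
After a change of variables, this reads $(1-\eta)\int P\psi^2\leq(1+\eta)^3\int|\psi'|^2+\mu_*^2\int\psi^2$. Therefore $\cE((1-\eta_0)P)\leq\mu_*^2$. \qed

\subsection{The upper bound in~\eqref{e:sandwich}}

Set
\[
	P_+=(1+\eta_0)P, \qquad \mu=\sqrt{\cE(P_+)}, \qquad c=2\sqrt{\lambda^2+\mu^2}.
\]
By~\eqref{e:P_small} and Hardy's inequality, $\mu^2\leq C\e$ when $\e$ is small. We construct a pair satisfying~\eqref{e:super_u}--\eqref{e:limits} by perturbing a classical traveling wave with a slightly larger value of $b$.

The parameters are chosen in the following order: a small number $\eta$, then the wave, then a large length $L$, and finally the bound on $\e$. The constants $C$ may depend on $\eta$ and on the wave, but not on $L$. Fix $\eta\in(0,1/12)$ such that
\begin{equation}\label{e:eta}
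	2\eta+\frac{(1+2\eta)(1+\eta)}{(1-6\eta)(1-\eta)^2(1+\eta_0)}\leq1.
\end{equation}

\subsubsection{The classical wave}

Take $k>1$ so close to $1$ that $b'=k^4b$ satisfies $b'<b_0$ and $w_*(b')\leq(1+\eta)w_*$. Since $b'<b_0$, there are nonincreasing functions $U>0$ and $W\in(0,1)$ with
\begin{equation}\label{e:wave}
	U''+c_0U'+U(\lambda^2-U+aW)=0, \qquad dW''+c_0W'+r(1-W)(b'U-W)=0,
\end{equation}
that connect $(u_*(b'),w_*(b'))\geq(u_*,w_*)$ at $-\infty$ to $(0,0)$ at $+\infty$. This is the only use of the assumption $b<b_0$. We need three standard properties of the wave.

First, $V=1-W$ is a positive solution of a linear equation with bounded coefficients. By the Harnack inequality and interior estimates,
\begin{equation}\label{e:harnack}
	V+|V'|+|V''|\leq CV(x) \qquad\text{on }[x-1,x+1],\ \text{for all }x\in\R.
\end{equation}

Second, there is $\gamma_0>0$ such that $U$, $W$, $W'$, and $W''$ are $O(e^{-\gamma_0x})$ at $+\infty$. Indeed, $U$ solves $U''+2\lambda U'+(\lambda^2+o(1))U=0$, all of whose solutions decay exponentially. For large $x$, we have $dW''+c_0W'-rW/2\geq-rb'U$, so the maximum principle and interior estimates give the bounds on $W$.

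Third, $\phi_0=e^{\lambda x}U$ solves $\phi_0''=(U-aW)\phi_0$, where the coefficient decays exponentially. Hence, as $x\to\infty$,
\begin{equation}\label{e:phi0}
	\phi_0=\alpha_1x+\alpha_0+O(e^{-\gamma_0x/2}) \qquad\text{and}\qquad \phi_0'=\alpha_1+O(e^{-\gamma_0x/2}),
\end{equation}
with $(\alpha_0,\alpha_1)\neq(0,0)$. Since $\phi_0>0$, either $\alpha_1>0$, or $\alpha_1=0$ and $\alpha_0>0$.

Now fix $\gamma\in(0,\min\{\gamma_0,\lambda/4\})$ with $d\gamma^2\leq\eta r$, and let $\Theta(x)=(1+e^{\gamma x})^{-1}$. After translating the wave to the left, we may assume that
\begin{equation}\label{e:W_Theta}
	W\leq(1+2\eta)w_*\Theta \ \text{ on }\R \qquad\text{and}\qquad W\leq\eta \ \text{ on }[0,\infty).
\end{equation}

\subsubsection{A supersolution and the proof of the upper bound}

Let $\nu_1$ be the restriction of $\nu$ to $\{|y|>1\}$, and let $m\leq\e$ be its mass. The effect of the jumps is carried by
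\[
	Z=\delta\Theta+B\Sigma, \qquad\text{where}\quad
	\Sigma=\sum_{j\geq1}(\eta r)^{1-j}\,\nu_1^{*j}*\Theta, \quad
	B=\frac{(1+2\eta)w_*}{(1-6\eta)r}, \quad
	\delta=e^{-L^{3/2}}.
\]
If $\e\leq\eta r/2$, the series converges, $\nu_1*\Theta\leq\Sigma\leq2m$, and $\nu_1*\Sigma=\eta r(\Sigma-\nu_1*\Theta)$. The inequalities $-\gamma\Theta\leq\Theta'\leq0$ and $|\Theta''|\leq\gamma^2\Theta$ are preserved by convolution. Hence, for $L$ large and then $\e$ small,
\begin{equation}\label{e:Z}
	0<Z\leq2\delta\leq\eta, \qquad -\gamma Z\leq Z'\leq0, \qquad |Z''|\leq\gamma^2Z, \qquad \nu_1*Z\leq\eta rZ.
\end{equation}
The last inequality uses $\delta\leq\eta rB$.

\begin{proposition}\label{p:ubar}
If $L$ is sufficiently large and $\e$ is sufficiently small depending on $L$, there is a bounded, positive, Lipschitz function $\ou$ such that
\begin{enumerate}[(i)]
	\item $\ou=kU$ on $(-\infty,0]$,
	\item $\ou''+c\ou'+\ou\big(\lambda^2-\ou+a(W+Z)\big)\leq0$ on $\R$, and
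	\item $b\ou\leq b'U+\delta\Theta/4$ on $\R$.
\end{enumerate}
\end{proposition}

We postpone the construction of $\ou$ and complete the proof of the theorem.

\begin{proof}[Proof of the upper bound in~\eqref{e:sandwich}]
Let $\uv=V(1-Z)$ and $\ow=1-\uv=W+VZ$. Since $W\leq\ow\leq W+Z$, Proposition~\ref{p:ubar} gives~\eqref{e:super_u} and~\eqref{e:limits}. It remains to prove~\eqref{e:super_v}.

Write $\cL=d\partial_x^2+\cJ$. For every bounded $C^2$ function $f$,
\begin{equation}\label{e:J}
	\big|\cJ f(x)-\nu_1*f(x)+mf(x)\big|\leq\e\sup_{[x-1,x+1]}|f''|.
\end{equation}
The terms $-2dV'Z'$, $-cVZ'$, and $(c-c_0)V'(1-Z)$ in $d\uv''+c\uv'$ are nonnegative. Dropping them, and using~\eqref{e:wave}, \eqref{e:Z}, and $d\gamma^2\leq\eta r$, we get
\begin{equation}\label{e:R}
	\cR\geq rV(1-Z)\big(VZ+b'U-b\ou\big)-\eta rVZ+\cJ\uv.
\end{equation}

Consider first $x\leq0$. By~\eqref{e:J}, \eqref{e:harnack}, and~\eqref{e:Z}, we have $\cJ\uv\geq-C\e V$. Also, $b'U-b\ou\geq(b'-kb)U(0)>0$. Hence
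\[
	\cR\geq V\Big(\frac r2(b'-kb)U(0)-2\eta r\delta-C\e\Big),
\]
which is nonnegative for $L$ large and $\e$ small.

Now consider $x\geq0$. On $[x-1,x+1]$, we have $|\ow''|\leq C(\Theta+Z)(x)$. By~\eqref{e:J}, \eqref{e:W_Theta}, and~\eqref{e:Z},
\[
	-\cJ\uv=\cJ\ow\leq\nu_1*(W+Z)+C\e(\Theta+Z)\leq(1+2\eta)w_*\Sigma+2\eta rZ+C\e\Theta
\]
for $\e$ small. Here both $V$ and $1-Z$ are at least $1-\eta$. Thus~\eqref{e:R} and Proposition~\ref{p:ubar}.(iii) give
\[
	\cR\geq r(1-6\eta)Z-(1+2\eta)w_*\Sigma-\Big(\frac{r\delta}{4}+C\e\Big)\Theta
	=\Big(r(1-6\eta)\delta-\frac{r\delta}{4}-C\e\Big)\Theta,
\]
by the choice of $B$. Since $\eta<1/12$, this is nonnegative for $\e$ small. We conclude that $c_*\leq c$, which is the desired bound.
\end{proof}

\subsubsection{The proof of Proposition~\ref{p:ubar}}

To the left of $L$, we tilt $kU$ slightly upward, so that $e^{\lambda x}\ou$ has a positive slope at $L$. To the right of $L$, we use the Dirichlet solution of a Schr\"odinger equation whose wall is placed at a distance $L^2$ behind $L$. Let $y=x-L+L^2$, and define
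\[
	Q(y)=a(W+Z)(x) \ \text{ for }y\geq L^2, \qquad Q(y)=0 \ \text{ for }0<y<L^2.
\]
The next lemma is where the definition of $\mu$ is used.

\begin{lemma}\label{l:form}
For $L$ large and then $\e$ small, we have $\cE(Q)\leq\mu^2$.
\end{lemma}

\begin{proof}
The function $\Theta$ is the tail $\mathbb P(\Xi>\cdot)$ of a random variable $\Xi$. Write $x=(\eta y-L^2+L)+(1-\eta)y$. If the sum of $\Xi$ and $j$ jumps exceeds $x$, then either $\Xi>\eta y-L^2$ or one of the jumps exceeds $(1-\eta)y/j$. Therefore
\[
	\nu_1^{*j}*\Theta(x)\leq m^j\,\Theta(\eta y-L^2)+jm^{j-1}\,T\Big(\frac{(1-\eta)y}{j}\Big).
\]
Summing over $j$, we find $Q\leq Q_1+Q_2+Q_3$, where
\begin{gather*}
	Q_1(y)=Ce^{-\gamma x}\1_{\{x\geq L\}}, \qquad Q_2(y)=C\e\,\Theta(\eta y-L^2),\\
	Q_3(y)=\frac{1+2\eta}{(1-6\eta)(1+\eta_0)}\sum_{j\geq1}j\Big(\frac{m}{\eta r}\Big)^{j-1}P_+\Big(\frac{(1-\eta)y}{j}\Big).
\end{gather*}
For $L$ large, $\int_0^\infty yQ_1\,dy\leq CL^2e^{-\gamma L}\leq\eta$. Once $L$ is fixed and $\e$ is small, we also have $\int_0^\infty yQ_2\,dy\leq\eta$ and $\sum_jj^3(m/(\eta r))^{j-1}\leq1+\eta$. Finally, by~\eqref{e:scaling},
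\[
	\int P_+\Big(\frac{(1-\eta)y}{j}\Big)\psi^2\leq\frac{j^2}{(1-\eta)^2}\Big(\int|\psi'|^2+\mu^2\int\psi^2\Big).
\]
We apply~\eqref{e:hardy} to $Q_1$ and $Q_2$ and add the three bounds. In view of~\eqref{e:eta}, this gives $\int Q\psi^2\leq\int|\psi'|^2+\mu^2\int\psi^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ubar}]
We take $\e$ so small that $\mu\leq L^{-2}$.

\smallskip
{\bf The region $x\leq L$.} Fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. Let
\[
	\ou=kUh, \qquad\text{where } h(x)=1+L^{-3/2}\int_0^x\frac{\zeta(s)}{\phi_0(s)^2}\,ds.
\]
Then (i) holds. By~\eqref{e:phi0}, $\phi_0$ is bounded away from zero on $[0,\infty)$. Hence, for $L$ large, $0\leq h'\leq1$ and $1\leq h\leq1+CL^{-1/2}\leq k$. This gives (iii) in this region.

Using the equation for $\phi_0$ and $U'\leq0$, we see that the left hand side of (ii), divided by $\ou$, equals
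\[
	U-\ou+\frac{L^{-3/2}\zeta'}{\phi_0^2h}+aZ+(c-c_0)\frac{\ou'}{\ou}
	\leq-(k-1)U+CL^{-3/2}\1_{[0,1]}+2\delta+(c-c_0).
\]
Since $U(L)\geq e^{-\lambda L}/C$, we can choose $L$ so large that $CL^{-3/2}\leq(k-1)U(1)/2$ and $2\delta\leq(k-1)U(L)/4$. We then choose $\e$ so small that $c-c_0\leq(k-1)U(L)/4$. This gives (ii) on $(-\infty,L)$.

\smallskip
{\bf The region $x\geq L$.} Let $\phi$ solve $\phi''+(Q-\mu^2)\phi=0$ with $\phi(0)=0$ and $\phi'(0)=1$. By Lemma~\ref{l:form} and Sturm's criterion, $\phi>0$ on $(0,\infty)$. Since $Q\geq0$, comparison with the solution for $Q=0$ gives
\begin{equation}\label{e:riccati}
	\frac{\phi'(y)}{\phi(y)}\leq\frac1y+\mu\leq\frac{2}{L^2} \qquad\text{for all }y\geq L^2.
\end{equation}
Define
\[
	\ou(x)=\ou(L)\,e^{-c(x-L)/2}\,\frac{\phi(y)}{\phi(L^2)}.
\]
As $c^2/4=\lambda^2+\mu^2$, we have $\ou''+c\ou'+\ou(\lambda^2+a(W+Z))=0$. This gives (ii) on $(L,\infty)$.

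By~\eqref{e:phi0}, $\phi_0(L)\leq k\phi_0(x)$ for all $x\geq L$ if $L$ is large. Together with~\eqref{e:riccati}, this yields
\[
	\ou(x)\leq k^2U(L)\,e^{-\lambda(x-L)}e^{2(x-L)/L^2}\leq k^3U(x)\,e^{2(x-L)/L^2}.
\]
If $x-L\leq L^{7/4}$ and $L$ is large, the right hand side is at most $k^4U(x)$, so that $b\ou\leq b'U$. Otherwise, we use $U\leq C(1+x)e^{-\lambda x}$ and $\gamma\leq\lambda/4$ to get
\[
	b\ou\leq Ce^{-\lambda x/2}\leq Ce^{-\lambda L^{7/4}/4}\,\Theta\leq\frac{\delta}{4}\,\Theta
\]
for $L$ large. This proves (iii).

\smallskip
{\bf The corner at $x=L$.} By~\eqref{e:riccati}, the right logarithmic derivative of $e^{\lambda x}\ou$ at $L$ is at most $2L^{-2}$. The left one is $(\phi_0'/\phi_0+h'/h)(L)$. By~\eqref{e:phi0}, it is at least $1/(2L)$ if $\alpha_1>0$, and at least $L^{-3/2}/C-Ce^{-\gamma_0L/2}$ if $\alpha_1=0$. In both cases, it exceeds $2L^{-2}$ for $L$ large. The corner is therefore concave, and (ii) holds on all of $\R$.
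\end{proof}

\subsection{The proof of Corollary~\ref{c:rare}}

For (i), choose $\eta_0\in(0,1)$ with $(1+\eta_0)A\leq1/4$. Then $\cE((1+\eta_0)P)=0$ by Hardy's inequality.

In (ii) and (iii), $\e$ has the meaning given in the corollary, and $\|\nu\|\to0$. Hence $c_*\to c_0$, and $(c_*^2-c_0^2)/4=(\lambda+o(1))(c_*-c_0)$.

For (ii), $\cE(x^{-\sigma})$ is finite because $x^{-\sigma}\leq C+1/(4x^2)$. It is positive by the test function used in the proof of Theorem~\ref{t:dichotomy}.(i). Let $g=aw_*\kappa\e/r$. By~\eqref{e:scaling}, $\cE(gx^{-\sigma})=g^{2/(2-\sigma)}\cE(x^{-\sigma})$. For each $\eta_0>0$, there is a constant $C_{\eta_0}$, depending also on $\nu_0$, such that
\[
	|P(x)-gx^{-\sigma}|\leq\eta_0\,gx^{-\sigma}+C_{\eta_0}\e\,x^{-2} \qquad\text{for all }x>0.
\]
Hardy's inequality absorbs the last term, so $\cE((1\pm\eta_0)P)=(1+O(\eta_0))\,\cE(gx^{-\sigma})$ for $\e$ small. We conclude by letting $\e\to0$ and then $\eta_0\to0$ in~\eqref{e:sandwich}.

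For (iii), we have $P=\ell^{-2}g\bar J(\cdot/\ell)$, and so $\ell^2\cE((1\pm\eta_0)P)=\cE((1\pm\eta_0)g\bar J)$. Since $\bar J\leq1$, this differs from $\cE(g\bar J)$ by at most $\eta_0g$. The claim again follows from~\eqref{e:sandwich}. \qed

\section{Two technical lemmas: local convergence and the existence of $c_*$}\label{s:technical}

\begin{proof}[Proof of Lemma~\ref{l:local}]
We may take $t_0=0$ and $x_0=0$. Let $(\hat u,\hat w)(t)$ be the spatially homogeneous solution of~\eqref{e:coop} that starts from $(\delta,0)$. Both reaction terms are positive at this point. The solution therefore increases to the only equilibrium in $(0,u_*]\times[0,w_*]$, which is $(u_*,w_*)$. Choose $\tau_1$ such that $(\hat u,\hat w)(\tau_1)\geq(1-\eta/2)(u_*,w_*)$.

Fix a smooth function $\chi_0:\R\to[0,1]$ with $\chi_0(0)=0$ and $\chi_0=1$ outside $[-1,1]$. Let $\chi=\chi_0(\cdot/R_1)$ with $R_1\geq1$. Then
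\[
	|\chi''|+|\cL\chi|\leq\vartheta:=C\Big(\frac{1+d}{R_1^2}+\int\min\Big\{1,\frac{y^2}{R_1^2}\Big\}\,\nu(dy)\Big).
\]
If $K$ is a Lipschitz constant of the reaction terms in the maximum norm, then
\[
	(\hat u,\hat w)(t)-e^{Kt}\big(\chi(x)+\vartheta t\big)(1,1)
\]
is a subsolution of~\eqref{e:coop}, and it lies below $(u,w)$ at $t=0$. Evaluating it at $x=0$ proves the claim, provided that
\[
	e^{K(\tau_1+\tau_2)}(\tau_1+\tau_2)\,\vartheta\leq\eta w_*/2.
\]
This can be arranged, since $\vartheta\to0$ as $R_1\to\infty$. The uniformity in $\nu$ follows from the bound $\vartheta\leq C((1+d)R_1^{-2}+\|\nu\|)$.
\end{proof}

The existence of a spreading speed is classical for many cooperative systems~\cite{LWL,WLL}. Since $\cL$ need not be regularizing, we include a direct proof by the usual subadditivity argument.

\begin{lemma}\label{l:speed}
There is $c_*\in[c_0,2]$ such that~\eqref{e:speed} holds for all continuous, compactly supported data satisfying~\eqref{e:data}.
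\end{lemma}

\begin{proof}
Since $0\leq w\leq1$, we have
\begin{equation}\label{e:KPP}
	u(\lambda^2-u)\leq u_t-u_{xx}\leq u(1-u).
\end{equation}
In particular, $u>0$ and $|u_x|\leq C$ for $t\geq1$. The first inequality in~\eqref{e:KPP} and the hair-trigger effect~\cite{AW} show that, once $u$ reaches a given positive level at a point, it exceeds $\lambda^2/2$ on any prescribed neighborhood of that point after a bounded time, and stays so. Together with Lemma~\ref{l:local}, this gives the following. For all $\e,\eta,R>0$, there is $\tau$ such that, for $t_0\geq1$,
\begin{equation}\label{e:trigger}
	u(t_0,x_0)\geq\e \quad\Longrightarrow\quad (u,w)\geq(1-\eta)(u_*,w_*) \ \text{ on }[t_0+\tau,\infty)\times[x_0-R,x_0+R].
\end{equation}

Let $\theta(x)$ be the least $t\geq1$ such that $(u,w)(s,x+\cdot)\geq(u_0,w_0)$ for all $s\geq t$. By~\eqref{e:trigger} and~\eqref{e:data}, $\theta$ is locally bounded. By comparison and translation invariance, $\theta(x+y)\leq\theta(x)+\theta(y)$. Fekete's lemma then shows that $\theta(x)/|x|$ has limits $1/c_\pm$ as $x\to\pm\infty$.

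We apply~\eqref{e:trigger} twice more. For each $\eta>0$, we have $(u,w)(t,x)\geq(1-\eta)(u_*,w_*)$ when $t\geq\theta(x)+C_\eta$. For each $\e>0$, we have $u(t,x)<\e$ when $1\leq t<\theta(x)-C_\e$. This proves~\eqref{e:speed} with speed $c_+$ on the right and $c_-$ on the left. Moreover, \eqref{e:KPP} gives $c_0\leq c_\pm\leq2$.

Finally, by~\eqref{e:trigger}, each solution eventually lies above any other datum satisfying~\eqref{e:data}. Hence $c_\pm$ do not depend on the datum, and taking an even datum shows that $c_+=c_-$.
\end{proof}

\end{document}
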